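\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Geometric rationality of norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder proved that standard norm varieties are geometrically retract rational.
We give a short proof which uses only elementary Galois theory and the Vandermonde determinant.
It produces explicit coordinates, and so it shows that these varieties are in fact geometrically rational.
\end{abstract}

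\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, a prime $\ell$ and a tuple $\alpha=(a_1,\dots,a_n)\in (k^\ast)^n$.
The standard norm variety $X_{\alpha,\ell}$ of \cite{rost,SJ} is one of the geometric inputs to the proof of the Bloch--Kato conjecture \cite{Voe}.
It is built from a Severi--Brauer variety by repeatedly replacing a variety $Y$ with a family of norm hypersurfaces over $\Sym^\ell Y$.

Over the algebraic closure $\bar k$, the variety $X_{\alpha,\ell}$ was shown to be rationally connected by Asok \cite[Proposition 2.6 and Remark 2.9]{asok}, $\A^1$-connected by Balwe--Hogadi--Sawant \cite[Theorem 1]{BHS}, and retract rational by Schreieder \cite[Theorem 1.1]{Sch}.
For $\ell=2$, it is birational to a quadric by Nguyen \cite[Theorem 3.7]{nguyen}.
Schreieder treats the base and the generic fibre of the above family separately.
The base is handled by Saltman's lifting criterion \cite{saltman}, Mattuck's theorem on symmetric powers \cite{mattuck} and a general position argument.
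The fibre is handled by the retract rationality of norm one tori of prime degree \cite{endo}, and a fibration lemma combines the two.

This note gives a direct argument, which needs none of these results and has a stronger conclusion.

\begin{theorem}\label{thm:main}
For every field $k$ of characteristic zero, every prime $\ell$ and every $\alpha\in(k^\ast)^n$ with $n\geq 2$, the standard norm variety $X_{\alpha,\ell}$ is geometrically rational.
In particular, it is geometrically retract rational.
\end{theorem}

A general point of the family over $\Sym^\ell Y$ is an unordered set of $\ell$ points of $Y$, labelled by scalars $t_1,\dots,t_\ell$ with prescribed product.
The projection to $\Sym^\ell Y$ forgets the labels.
We forget the points instead.
The labels are then recorded by the polynomial $\prod_i(u-t_i)$, which ranges over an affine space, and for $Y=\A^d$ the choice of the points is a linear problem.

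As in \cite{Sch}, the characteristic is irrelevant to the proof: the same inductive construction yields geometrically rational varieties over any field.

The technique is classical.
Lemma \ref{lem:rational} below is an explicit case of the no-name lemma (see e.g.\ \cite{domokos}), and the same computation without the condition on $t_1\cdots t_\ell$ is a well-known proof of Mattuck's theorem.
Projections of the form $(U\times Y^m)/S_m\to U/S_m$ also occur in the work of Chen and Zhang \cite{CZ} on weak approximation for symmetric products and norm varieties.
We claim no novelty for this device, and we have not checked whether its consequence for rationality is noted in \cite{CZ}.

\subsection{Notation}
Varieties are integral and quasi-projective over a field.
A variety is retract rational if the identity of some dense open subset factors through an open subset of a projective space.
Rational varieties evidently have this property.

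Quotients of varieties by finite groups commute with extensions of the ground field.
If a finite group $G$ acts on a domain $B$, then
\begin{equation}\label{eq:frac}
\Frac(B^G)=\Frac(B)^G,
\end{equation}
because a fraction with denominator $b$ can be rewritten with the invariant denominator $\prod_{g\in G}g(b)$.

For $a\in k^\ast$ and a geometrically integral $k$-variety $Y$, we put
$$
T_a:=\{t_1\cdots t_\ell=a\}\subset \A^\ell
\qquad\text{and}\qquad
Q(Y,a):=(Y^\ell\times T_a)/S_\ell ,
$$
where $S_\ell$ simultaneously permutes the factors of $Y^\ell$ and the coordinates $t_i$.
Since $T_a\simeq \mathbb G_m^{\ell-1}$, the quotient $Q(Y,a)$ is geometrically integral of positive dimension.
Its function field does not change if $Y$ is replaced by a dense open subset.

\section{Two lemmas}

In this section, $k$ is any field, $\ell\geq 2$ is any integer and $a\in k^\ast$.
The first lemma unwinds the definition of the norm.

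\begin{lemma}\label{lem:model}
Let $Y$ be a geometrically integral $k$-variety of positive dimension.
Put $K:=k(\Sym^\ell Y)$ and $L:=k(Y\times\Sym^{\ell-1}Y)$, and let $N\in K[x_1,\dots,x_\ell]$ be the norm form of $L/K$ in a basis $b_1,\dots,b_\ell$.
Then the hypersurface $\{N=a\}\subset\A^\ell_K$ is integral with function field $k(Q(Y,a))$.
\end{lemma}

\begin{proof}
The field $M:=k(Y^\ell)$ is Galois over $K$ with group $S_\ell$, and $L$ is the fixed field of the stabilizer of $1$.
Hence the $K$-embeddings $\iota_1,\dots,\iota_\ell\colon L\to M$ can be numbered so that $\sigma\circ\iota_i=\iota_{\sigma(i)}$ for all $\sigma\in S_\ell$.
Over $M$, the norm form factors as
$$
N=t_1\cdots t_\ell,\qquad\text{where}\quad t_i:=\sum_{s=1}^\ell\iota_i(b_s)\,x_s .
$$
The matrix $(\iota_i(b_s))$ is invertible because $L/K$ is separable, so the $t_i$ are linear coordinates on $\A^\ell_M$.
The coordinate ring $A:=K[x_1,\dots,x_\ell]/(N-a)$ therefore satisfies
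$$
M\otimes_KA=M[t_1,\dots,t_\ell]/(t_1\cdots t_\ell-a).
$$
This is a domain with fraction field $k(Y^\ell\times T_a)$.
The action of $S_\ell$ through the factor $M$ has ring of invariants $A$.
It satisfies $\sigma(t_i)=t_{\sigma(i)}$, so it is the action that defines $Q(Y,a)$.
Now apply \eqref{eq:frac}.
\end{proof}

\begin{lemma}\label{lem:rational}
If $Y$ is rational over $k$, then so is $Q(Y,a)$.
\end{lemma}

\begin{proof}
We may assume $Y=\A^d$.
Write $y_{i1},\dots,y_{id}$ for the coordinates on the $i$-th factor of $Y^\ell$.
Then $F:=k(Y^\ell\times T_a)$ is the field of rational functions in the $\ell d+\ell-1$ variables $y_{ij}$ and $t_1,\dots,t_{\ell-1}$, and $t_\ell=a/(t_1\cdots t_{\ell-1})$.
In particular, $t_1,\dots,t_\ell$ are pairwise distinct and $S_\ell$ acts faithfully on $F$.

Let $E\subset F^{S_\ell}$ be the subfield generated over $k$ by the elementary symmetric functions $e_1,\dots,e_{\ell-1}$ of $t_1,\dots,t_\ell$ and by the invariants
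\begin{equation}\label{eq:z}
z_{rj}:=\sum_{i=1}^\ell t_i^{\,r}\,y_{ij}\qquad (0\leq r\leq \ell-1,\ \ 1\leq j\leq d).
\end{equation}
The Vandermonde matrix $(t_i^{\,r})$ is invertible, so the linear equations \eqref{eq:z} can be solved for the $y_{ij}$.
This gives $F=E(t_1,\dots,t_\ell)$.
In other words, $F$ is a splitting field over $E$ of the polynomial
$$
\prod_{i=1}^\ell(u-t_i)=u^\ell-e_1u^{\ell-1}+\dots+(-1)^{\ell-1}e_{\ell-1}u+(-1)^\ell a\ \in E[u].
$$
Hence $[F:E]\leq \ell!=[F:F^{S_\ell}]$, which forces $E=F^{S_\ell}$.
Thus $F^{S_\ell}=k(Q(Y,a))$ is generated over $k$ by $\ell d+\ell-1$ elements.
This number is its transcendence degree, so the generators are algebraically independent.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We recall the construction of $X_{\alpha,\ell}$ up to birational equivalence, see \cite[\S 2]{SJ} or \cite[\S 2]{nguyen}.
Write $X_m:=X_{(a_1,\dots,a_m),\ell}$ for $2\leq m\leq n$.
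These are geometrically integral varieties of positive dimension, defined as follows:
\begin{itemize}
\item $X_2$ is a Severi--Brauer variety of dimension $\ell-1$;
\item for $m\geq 3$ and $Y:=X_{m-1}$, the function field of $X_m$ is that of the hypersurface $\{N=a_m\}$ over $k(\Sym^\ell Y)$, where $N$ is the norm form of $k(Y\times \Sym^{\ell-1}Y)/k(\Sym^\ell Y)$.
\end{itemize}

By Lemma \ref{lem:model}, $X_m$ is birational to $Q(X_{m-1},a_m)$ for $m\geq 3$.
Hence $(X_m)_{\bar k}$ is birational to $Q((X_{m-1})_{\bar k},a_m)$.
Since $(X_2)_{\bar k}\simeq\CP^{\ell-1}_{\bar k}$, Lemma \ref{lem:rational} shows by induction on $m$ that $(X_m)_{\bar k}$ is rational.
The case $m=n$ is the theorem. \qed

\begin{remark}
The only property of $\bar k$ that we used is that it splits $X_2$.
So $X_{\alpha,\ell}$ is rational over every splitting field of this Severi--Brauer variety.
The coordinates introduced at each step are the non-constant coefficients of the characteristic polynomial of the generic element $t$ of norm $a_m$, together with the traces $\Tr(t^ry_j)$ for $0\leq r<\ell$, where the $y_j$ are the coordinates from the previous step.
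\end{remark}

\begin{remark}
For primes $\ell\geq 5$, the norm one torus over $\bar k(\Sym^\ell Y)$ is not stably rational \cite[Theorem 4.1]{endo}.
For this reason, norm varieties were proposed in \cite[Remark 3.1]{Sch} as possible examples that separate retract rationality from stable rationality over an algebraically closed field.
Theorem \ref{thm:main} rules this out: the total space of the torus fibration is rational, although its generic fibre is not stably rational.
A complex sixfold that does separate the two notions is constructed in a recent preprint of Gong, Liang and Xu \cite{GLX}.
\end{remark}

\end{document}
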